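\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Diagonal quadrics with only real common tangent $k$-flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tangents, quadrics, enumerative geometry, real solutions, Grassmannian}

\begin{abstract}
Sottile and Theobald proved that all $k$-planes tangent to
$d=(k+1)(n-k)$ quadrics in $\P^n$ can be real.
We give a short direct proof, which uses no reality theorem from the Schubert
calculus and no induction. For the quadrics
$\sum_i(-\eps^{-2j})^i x_i^2=0$, $1\le j\le d$, each standard Young tableau of
rectangular shape gives coordinates in which the tangency conditions
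reduce at $\eps=0$ to $u_1^2=\dots=u_d^2=1$. The Implicit Function Theorem
then produces all the tangents at once.
A separate estimate shows that $\eps=1/40$ works for all $k$ and $n$.
\end{abstract}

\maketitle

\section*{Introduction}

Fulton~\cite{Fu84} asked how many of the solutions to a problem in
enumerative geometry can be real. For the $k$-planes in $\P^n$ meeting
$d:=(k+1)(n-k)$ general $(n{-}k{-}1)$-planes, Sottile~\cite{So97,So99} showed
that all of them can be. Their number is
\[
  \#_{k,n}\ :=\ \frac{1!\,2!\cdots k!\;d!}{(n-k)!\,(n-k+1)!\cdots n!}\,,
\]
the degree of the $d$-dimensional Grassmannian $\G_{k,n}$.
Sottile and Theobald obtained the analogous result for tangency to quadrics.

\begin{theorem}[{\cite[Theorem~1]{ST}}]\label{T:main}
Let $1\le k\le n-2$. Exactly $2^d\cdot\#_{k,n}$ complex $k$-planes are
tangent to $d$ general quadrics in $\P^n$. There exist $d$ real quadrics
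having exactly this many distinct common tangent $k$-planes, each of which is
real and is a $k$-flat of the affine space $\R^n$.
\end{theorem}

The proof in~\cite{ST}, the only one known to us for all $k$ and $n$, has two
stages. The first is Sottile's theorem, which is proved by an induction that
degenerates intersections of Schubert varieties. (It also follows from the
later and deeper results of Vakil~\cite{Va} or of Mukhin, Tarasov, and
Varchenko~\cite{MTV}.) The second is another induction, which thickens the
given planes to cylinders one at a time and doubles the number of real
solutions at each step.

We replace both stages by one calculation with the smooth quadrics
\begin{equation}\label{E:Q}
  Q_j\ :\quad \sum_{i=0}^n\bigl(-\eps^{-2j}\bigr)^i\,x_i^2\ =\ 0\,,
  \qquad j=1,\dots,d\,,
\end{equation}
where $\eps>0$ is small. Besides the Implicit Function Theorem, the reality
statement needs only B\'ezout's inequality and the classical description of
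$\#_{k,n}$ as a number of chains.

The ingredients have precedents. Diagonal quadrics appear in~\cite[\S3]{ST}
for lines in $\P^3$. Sottile~\cite{So00} translates a linear condition by a
one-parameter diagonal group, with widely separated parameters, and counts real
solutions by chains. Eremenko and Gabrielov~\cite{EG} and Purbhoo~\cite{Pu}
label the points in fibres of the Wronski map by tableaux, the latter through
leading terms of Pl\"ucker coordinates. Products of elementary matrices are
standard coordinates in total positivity~\cite{Lu,MR}. Rescaling a system
until it becomes binomial is Viro's method, in the form
of~\cite{St,SS,BSS}. Our contribution is the choice~\eqref{E:Q} and the
observation that these coordinates solve its tangency problem directly.

Section~\ref{S:prelim} fixes notation, and Section~\ref{S:proof} proves
Theorem~\ref{T:main}. Section~\ref{S:explicit}, which is not needed for that
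proof, gives an explicit value of $\eps$. In~\cite{ST}, explicit quadrics were
given only for $(k,n)=(1,3)$.

\section{Preliminaries}\label{S:prelim}

Let $e_0,\dots,e_n$ be the standard basis of $\C^{n+1}$. For a subset
$I=\{i_0<\dots<i_k\}$ of $\{0,\dots,n\}$, put
$e_I:=e_{i_0}\wedge\dots\wedge e_{i_k}$. A $k$-plane spanned by the columns of
an $(n{+}1)\times(k{+}1)$-matrix $L$ has Pl\"ucker vector $p=\sum_I p_Ie_I$,
the wedge product of those columns. We write $p\cdot p:=\sum_I p_I^2$, without
complex conjugation.

As in~\cite{ST}, this plane is \emph{tangent} to the quadric with symmetric
matrix $Q$ if the restriction of $Q$ to it is singular, that is, if
$\det(L^{\mathrm T}QL)=0$. By the Cauchy--Binet formula this is a quadratic
equation in $p$, and for the quadric $\sum_i q_ix_i^2=0$ it reads
\begin{equation}\label{E:tangent}
  \sum_I\Bigl(\prod_{i\in I}q_i\Bigr)\,p_I^2\ =\ 0\,.
\end{equation}

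Put $I_0:=\{0,\dots,k\}$. The planes with $p_{I_0}\ne0$ form a chart
$\C^d\subset\G_{k,n}$, on which we normalize $p_{I_0}=1$. As $0\in I_0$, none
of them is contained in the hyperplane at infinity $x_0=0$. The real ones are
therefore $k$-flats of $\R^n$.

The \emph{rank} of $I$ is $\rho(I):=\sum_{i\in I}i-\binom{k+1}{2}$, which lies
between $0$ and $d$. A \emph{chain} is a sequence $I_0,I_1,\dots,I_d$ in which
$I_j$ arises from $I_{j-1}$ by replacing some element $a_j$ by
$a_j+1\notin I_{j-1}$. Thus $\rho(I_j)=j$. Recording the times at which each
of the $k+1$ elements moves identifies chains with standard Young tableaux of
shape $(k{+}1)\times(n{-}k)$. It is classical that their number is
$\#_{k,n}=\deg\G_{k,n}$ (see~\cite[\S\S4.3, 9.4]{Fu97}).

We use the following case of B\'ezout's inequality
\cite[Example~12.3.1]{Fu98}.

\begin{proposition}\label{P:bezout}
A subset of $\G_{k,n}$ cut out by $d$ quadratic equations in the Pl\"ucker
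coordinates has at most $2^d\cdot\#_{k,n}$ irreducible components, counting
those of every dimension. Hence, if it has $2^d\cdot\#_{k,n}$ isolated points,
then it has no other points.
\end{proposition}

\section{Proof of the main theorem}\label{S:proof}

The idea is already visible for lines in $\P^3$. To the chain
$01,02,03,13,23$ we will attach the family of lines with Pl\"ucker coordinates
\[
  (p_{01},\,p_{02},\,p_{03},\,p_{12},\,p_{13},\,p_{23})\ =\
  (1,\ t_1{+}t_4,\ t_1t_2,\ t_1t_3,\ t_1t_2t_3,\ t_1t_2t_3t_4)\,.
\]
If $t_j=\eps^ju_j$, then in each rank the coordinate on the chain dominates.
Tangency to $Q_j$ balances rank $j{-}1$ against rank $j$, and to leading order
it says that $u_j^2=1$. This gives $16$ real tangents, and the other chain
$01,02,12,13,23$ gives $16$ more.

\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{Step 1: A family of planes for each chain.}
For $0\le a<n$, let $E_a(t)$ be the linear automorphism that sends $e_a$ to
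$e_a+te_{a+1}$ and fixes the other basis vectors. It acts on
$\wedge^{k+1}\C^{n+1}$ as $1+tN_a$, where
\[
  N_ae_I\ =\ \begin{cases}
     e_{(I\setminus\{a\})\cup\{a+1\}}&\text{if $a\in I$ and $a+1\notin I$}\,,\\
     0&\text{otherwise}\,.
  \end{cases}
\]
Fix a chain, with steps $a_1,\dots,a_d$. For $u\in\C^d$ consider the $k$-plane
\[
  V(u,\eps)\ :=\ E_{a_d}(\eps^du_d)\cdots E_{a_2}(\eps^2u_2)\,E_{a_1}(\eps u_1)\,
  \langle e_0,\dots,e_k\rangle\,.
\]
Its Pl\"ucker vector is
$(1+\eps^du_dN_{a_d})\cdots(1+\eps u_1N_{a_1})\,e_{I_0}$.
Each $N_a$ raises the rank by one, so the part of rank $r$ of this vector is
\begin{equation}\label{E:v}
  \sum_{1\le s_1<\dots<s_r\le d}
   \eps^{s_1+\dots+s_r}\,u_{s_1}\cdots u_{s_r}\,
   N_{a_{s_r}}\cdots N_{a_{s_1}}e_{I_0}
  \ =:\ \eps^{r(r+1)/2}\,v_r(u,\eps)\,.
\end{equation}
The exponent $s_1+\dots+s_r$ attains its minimum $r(r+1)/2$ only at
$(1,\dots,r)$. Hence $v_r$ is a polynomial in $(u,\eps)$ with real
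coefficients, and
\begin{equation}\label{E:lead}
  v_r(u,0)\ =\ u_1\cdots u_r\;e_{I_r}\,.
\end{equation}
Also $v_0=e_{I_0}$, so $V(u,\eps)$ lies in the chart $p_{I_0}=1$.
\smallskip

\emph{Step 2: Solving the tangency equations.}
Let $\eps>0$. By~\eqref{E:tangent}, a plane is tangent to $Q_j$ exactly when
$\sum_I(-\eps^{-2j})^{\rho(I)}p_I^2=0$. Substitute~\eqref{E:v} and multiply by
$(-1)^j\eps^{j(j-1)}$. We find that $V(u,\eps)$ is tangent to $Q_j$ exactly
when
\[
  F_j(u,\eps)\ :=\ \sum_{r=0}^d(-1)^{r-j}\,\eps^{(r-j)(r-j+1)}\;v_r\cdot v_r
  \ =\ 0\,.
\]
The exponent of $\eps$ is zero for $r=j-1$ and $r=j$, and positive otherwise.
So $F_j$ is a real polynomial in $(u,\eps)$, and~\eqref{E:lead} gives
\[
  F_j(u,0)\ =\ (u_1\cdots u_{j-1})^2\,(u_j^2-1)\,.
\]
Each $\sigma\in\{\pm1\}^d$ is a zero of $F(\,\cdot\,,0)$, where
$F=(F_1,\dots,F_d)$, and the Jacobian matrix there is
$\operatorname{diag}(2\sigma_1,\dots,2\sigma_d)$.
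By the Implicit Function Theorem, for small $\eps>0$ there is a real zero
$u(\eps)$ of $F(\,\cdot\,,\eps)$, with invertible Jacobian, which tends to
$\sigma$ as $\eps\to0$. Thus every pair consisting of a chain and a sign vector
yields a real $k$-flat $V(u(\eps),\eps)$ of $\R^n$ tangent to $Q_1,\dots,Q_d$.
\smallskip

\emph{Step 3: Counting.}
For given $\eps$, the vectors $v_r$ are determined by the flat, since they are
rescaled parts of its normalized Pl\"ucker vector. As $\eps\to0$ they tend to
$\sigma_1\cdots\sigma_r\,e_{I_r}$, and these limits determine both the chain and
$\sigma$. So we may fix $\eps>0$ for which our $2^d\cdot\#_{k,n}$ flats are
distinct.

The tangency equations on the chart $p_{I_0}=1$ define a polynomial map
$T\colon\C^d\to\C^d$. Up to nonzero constant factors in its components,
$F(\,\cdot\,,\eps)$ is the composition $T\circ V(\,\cdot\,,\eps)$.
By the chain rule, $T$ has invertible Jacobian at each of our flats. They are
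therefore isolated among the complex common tangents, and by
Proposition~\ref{P:bezout} there are no others. This proves the second
assertion.

Zeros with invertible Jacobian persist, and stay isolated, under small complex
perturbations of the quadrics. By Proposition~\ref{P:bezout} again, all
$d$-tuples of quadrics near $(Q_1,\dots,Q_d)$ have exactly $2^d\cdot\#_{k,n}$
common tangent $k$-planes. The set of tuples with this property is
constructible. As it contains a Euclidean open set, it contains a nonempty
Zariski open set. This proves the first assertion.
\end{proof}

The solutions remain real under small real perturbations of the quadrics, so
the real instance may be taken to be general. One can also arrange that the
tangencies take place in $\R^n$. Choose a real point of contact for each flat
and each quadric, and send to infinity a real hyperplane that avoids these
finitely many points.

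The quadrics~\eqref{E:Q} have signature $0$ for odd $n$ and $1$ for even $n$.
It is conjectured at the end of~\cite[\S2]{ST} that smooth quadrics of
arbitrary prescribed indefinite signatures can be used in
Theorem~\ref{T:main}. The proof above confirms this when all signatures are
as small as possible in absolute value. That includes $3$-flats tangent to
eight quadrics of signature zero in $\P^5$, which was left open there.

\section{An explicit choice of quadrics in every dimension}\label{S:explicit}

The error terms in~\eqref{E:v} can be bounded independently of $k$ and $n$.

\begin{theorem}\label{T:explicit}
Let $1\le k\le n-2$ and $0<\eps\le1/40$. Then the quadrics~\eqref{E:Q} have
exactly $2^d\cdot\#_{k,n}$ common tangent $k$-planes, and all of them are real
$k$-flats of $\R^n$.
\end{theorem}

\begin{proof}
Fix a chain and a sign vector $\sigma$. Let $D_\delta\subset\C^d$ be the closed
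polydisc of radius $\delta$ about $\sigma$. For
$S=\{s_1<\dots<s_r\}\subset\{1,\dots,d\}$, put $w(S):=\sum_i(s_i-i)$.
The nonzero differences $s_i-i$ form a partition of $w(S)$, which determines
$S$ once $r$ is given. So for each $m\ge1$, at most $2^{m-1}$ sets of size $r$
have $w(S)=m$. On $D_{1/3}$ we have $|u_i/u_j|\le2$ for all $i,j$, and hence
$|u_{s_1}\cdots u_{s_r}|\le2^{w(S)}|u_1\cdots u_r|$. By~\eqref{E:v}, on
$D_{1/3}$,
\begin{equation}\label{E:z}
  v_r\ =\ u_1\cdots u_r\,(e_{I_r}+z_r)\,,\qquad
  \|z_r\|_1\ \le\ \sum_{m\ge1}2^{m-1}(2\eps)^m\ \le\ \frac1{18}\,.
\end{equation}
The same count gives
\[
  \prod_{j=1}^d(1+\eps^{2j}y)\ =\ \sum_{r=0}^d\eps^{r(r+1)}c_r\,y^r\,,\qquad
  c_r\ =\ \sum_{|S|=r}\eps^{2w(S)}\ \in\ \Bigl[1,\,1+\frac1{1598}\Bigr]\,.
\]
This polynomial vanishes at $y=-\eps^{-2j}$. Therefore $F_j$ is a nonzero
constant multiple of the value at that point of
$\sum_{r=1}^d\eps^{r(r+1)}(v_r\cdot v_r-c_r)\,y^r$.
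By Vandermonde's determinant, the system $F=0$ is an invertible linear
transform of the system
\begin{equation}\label{E:system}
  v_r\cdot v_r-c_r\ =\ 0\,,\qquad r=1,\dots,d\,.
\end{equation}

Put $g_r:=(e_{I_r}+z_r)\cdot(e_{I_r}+z_r)/c_r$, so that $g_0=1$. On $D_{1/3}$,
\[
  |g_r-1|\ \le\ \frac2{18}+\frac1{18^2}+\frac1{1598}\ <\ \frac18\,,
\]
and so the principal logarithm satisfies $|\log g_r|\le\log\frac87$.
The holomorphic map $\Phi$ with components
\[
  \Phi_j(u)\ :=\ \sigma_j\exp\bigl(\tfrac12\log g_{j-1}-\tfrac12\log g_j\bigr)
\]
thus sends $D_{1/3}$ into $D_{1/7}$, and it preserves real points.
Cauchy's estimate on complex discs of radius $1/6$ shows that, on $D_{1/6}$,
its derivative has operator norm at most $6/7$ for the maximum norm.
So $\Phi$ is a contraction of $D_{1/6}\cap\R^d$. It has a fixed point $u$
there, and $1-\Phi'(u)$ is invertible.

The functions $H_j:=u_j/\Phi_j$ equal $1$ at this point and have independent
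differentials. Since $v_r\cdot v_r=c_r(H_1\cdots H_r)^2$, the point $u$ is a
zero of~\eqref{E:system}, and hence of $F$, with invertible Jacobian.
By~\eqref{E:z}, the coordinate of $v_r$ of largest absolute value is the one
indexed by $I_r$, and its sign is $\sigma_1\cdots\sigma_r$.
So different chains or sign vectors give different flats.
As in Step~3, these $2^d\cdot\#_{k,n}$ flats are isolated common tangents, and
there are no others.
\end{proof}

In particular, the integer quadrics $\sum_{i=0}^n(-1600^{\,j})^i\,x_i^2=0$,
for $j=1,\dots,d$, realize Theorem~\ref{T:main} for all $k$ and $n$.

\begin{thebibliography}{99}

\bibitem{BSS}
F.~Bihan, F.~Santos, and P.-J.~Spaenlehauer,
\emph{A polyhedral method for sparse systems with many positive solutions},
SIAM J. Appl. Algebra Geom. \textbf{2} (2018), 620--645.

\bibitem{EG}
A.~Eremenko and A.~Gabrielov,
\emph{Degrees of real Wronski maps},
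Discrete Comput. Geom. \textbf{28} (2002), 331--347.

\bibitem{Fu84}
W.~Fulton,
\emph{Introduction to intersection theory in algebraic geometry},
CBMS Regional Conf. Ser. in Math., vol.~54, Amer. Math. Soc., 1984.

\bibitem{Fu97}
W.~Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem{Fu98}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Lu}
G.~Lusztig,
\emph{Total positivity in reductive groups},
Lie theory and geometry, Progr. Math., vol.~123, Birkh\"auser, 1994, 531--568.

\bibitem{MR}
B.~R. Marsh and K.~Rietsch,
\emph{Parametrizations of flag varieties},
Represent. Theory \textbf{8} (2004), 212--242.

\bibitem{MTV}
E.~Mukhin, V.~Tarasov, and A.~Varchenko,
\emph{The B. and M. Shapiro conjecture in real algebraic geometry and the
Bethe ansatz}, Ann. of Math. (2) \textbf{170} (2009), 863--881.

\bibitem{Pu}
K.~Purbhoo,
\emph{Jeu de taquin and a monodromy problem for Wronskians of polynomials},
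Adv. Math. \textbf{224} (2010), 827--862.

\bibitem{SS}
E.~Soprunova and F.~Sottile,
\emph{Lower bounds for real solutions to sparse polynomial systems},
Adv. Math. \textbf{204} (2006), 116--151.

\bibitem{So97}
F.~Sottile,
\emph{Enumerative geometry for the real Grassmannian of lines in projective
space}, Duke Math. J. \textbf{87} (1997), 59--85.

\bibitem{So99}
F.~Sottile,
\emph{The special Schubert calculus is real},
Electron. Res. Announc. Amer. Math. Soc. \textbf{5} (1999), 35--39.

\bibitem{So00}
F.~Sottile,
\emph{Real rational curves in Grassmannians},
J. Amer. Math. Soc. \textbf{13} (2000), 333--341.

\bibitem{ST}
F.~Sottile and T.~Theobald,
\emph{Real $k$-flats tangent to quadrics in $\R^n$},
Proc. Amer. Math. Soc. \textbf{133} (2005), 2835--2844; arXiv:math/0206099.

\bibitem{St}
B.~Sturmfels,
\emph{On the number of real roots of a sparse polynomial system},
Hamiltonian and gradient flows, algorithms and control,
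Fields Inst. Commun., vol.~3, Amer. Math. Soc., 1994, 137--143.

\bibitem{Va}
R.~Vakil,
\emph{Schubert induction},
Ann. of Math. (2) \textbf{164} (2006), 489--512.

\end{thebibliography}

\end{document}
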